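\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Inverse Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Revealing cracks of arbitrary shape]{Revealing cracks of arbitrary shape between welded plates in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The enclosure method with Kelvin transformed probing functions is extended from finitely many collinear cracks in two dimensions to arbitrary closed crack sets between two conductive plates in any dimension. One measurement is used, and every current that makes the cracks visible is admitted. A second, reflected indicator function covers the probing points above the cracks, so that the distance to the crack front is recovered everywhere. The growth formulae hold outside a set of parameters of density zero. This set is not needed when the probing ball touches a smooth front at one nondegenerate point, and examples show that it is needed in general. The examples also answer a question of Hauptmann, Ikehata, Itou and Siltanen on the zeros of the indicator function.
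\end{abstract}
\maketitle

\section{Introduction}
When two metal sheets are spot welded, the joint is hidden between them. Its size can be inspected by driving a current through the sheets and recording the surface voltage. Ikehata, Itou and Sasamoto \cite{IIS} proposed to process such data by the enclosure method \cite{I99} combined with the Kelvin transform, which amounts to probing the body with virtual discs. Hauptmann, Ikehata, Itou and Siltanen \cite[Theorem 2.1]{HIIS} proved that the growth rate of the resulting indicator function gives the radius of the largest probing disc that avoids the cracks. Their theorem is two-dimensional. It assumes finitely many cracks, one of two sufficient conditions on the current, and a disc that touches the cracks only at a single tip.

This paper goes beyond \cite{HIIS} in three ways. First, we prove a growth formula in every dimension, for crack sets and contact sets of any shape, under a condition on the current that is also necessary. Second, we treat the probing points above the cracks, where only an upper bound was known. Third, we extend the algebraic decay found in \cite{HIIS} to curved crack fronts, and show by examples that the general formula cannot be an ordinary limit.

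The model is the following. Let $d\ge2$, write $x=(x',x_d)$, and let $D\subset\R^{d-1}$ be a bounded Lipschitz domain. The body is $\Omega=D\times\,]0,b[$, and for some $0<c<b$ the plates are $\Omega^\pm=\Omega\cap\{\pm(x_d-c)>0\}$. We identify $\R^{d-1}$ with the plane $x_d=c$. The cracks form a relatively closed set $\Sigma\subset D$, and $W=D\setminus\Sigma$ is the welded part. An element of $H^1(\Omega\setminus\Sigma)$ is a pair of functions in $H^1(\Omega^\pm)$ whose \emph{jump}, the upper trace minus the lower trace on $D$, vanishes on $W$.

This space does not change if $\Sigma$ is replaced by the closure in $D$ of the union of the supports of all jumps. We make this replacement, which discards only undetectable pieces such as isolated points. It leaves $\Sigma$ unchanged if $\Sigma$ is the closure of its interior. We assume that $\Sigma$ and $W$ are nonempty.

For a real mean-free current $g\in L^2(\partial\Omega)$, the voltage $u\in H^1(\Omega\setminus\Sigma)$ is determined by $\int_{\partial\Omega}u\dd s=0$ and
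\begin{equation}\label{weak}
\int_{\Omega\setminus\Sigma}\nabla u\cdot\nabla\chi\dd x=\int_{\partial\Omega}g\chi\dd s,\qquad \chi\in H^1(\Omega\setminus\Sigma).
\end{equation}
The voltage of the body without cracks is denoted by $u_0$.

\begin{problem}
Given one pair $(g,u|_{\partial\Omega})$, compute how far a point of the interface is from the crack front $\overline\Sigma\cap\overline W$.
\end{problem}

Uniqueness for planar cracks is a classical subject, see \cite{AD}, and Andrieux and Ben Abda \cite{AB} reconstruct embedded planar cracks from Fourier data of the jump. Our concern is the localized indicator function of \cite{IIS,HIIS}. The closest later work we know is by Ikehata and Itou \cite{II}. They carry the method over to plane elasticity and add a formula for the logarithmic derivative, still for finitely many cracks and a single touched tip. See also the survey \cite{Isurvey}. Probing for inclusions with balls, using infinitely many measurements, is developed in \cite{Ide}.

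Section \ref{sec:res} states the results and the resulting probing procedure. The main result, Theorem \ref{main}, is proved in Section \ref{sec:proof}. No expansion at the front is available for general cracks, so we reduce the problem to a Laplace transform along a circular arc, treated in Lemma \ref{key}. Section \ref{sec:alg} deals with smooth fronts, Section \ref{sec:ex} with the examples, and Section \ref{sec:con} concludes.

\section{A probing algorithm for the crack front}\label{sec:res}

\subsection{Theoretical results}
Fix $h>b-c$ and consider probing points $\xi=(\xi',c+h)$ above the body. For a unit vector $\omega\in\Sp^{d-2}\subset\R^{d-1}\times\{0\}$ put
\[
v_\tau(x)=|x-\xi|^{2-d}\exp\Big\{-\tau\frac{x-\xi}{|x-\xi|^2}\cdot(e_d+i\omega)\Big\}.
\]
This is the Kelvin transform of a harmonic exponential, so it is harmonic for $x\ne\xi$. As $\tau\to\infty$, the function $e^{-\tau/(2s)}v_\tau$ grows exponentially inside the ball $B_s(\xi-se_d)$ and decays exponentially outside its closure. For $K\subset\R^{d-1}$, the largest such ball that avoids $K$ is denoted by $B_K(\xi)$. Its radius is
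\[
s_K(\xi)=\frac{h^2+\dist(\xi',K)^2}{2h}.
\]

Let $x^*=(x',2c-x_d)$, $V_\tau(x)=v_\tau(x)+v_\tau(x^*)$ and $\partial^+\Omega=\partial\Omega\cap\{x_d>c\}$. We use two indicator functions,
\[
I(\tau;\xi,\omega)=\int_{\partial\Omega}(gv_\tau-u\,\partial_\nu v_\tau)\dd s,\qquad
I^*(\tau;\xi,\omega)=\int_{\partial^+\Omega}(gV_\tau-u\,\partial_\nu V_\tau)\dd s,
\]
and set $M(\tau;\xi)=\max_\omega|I|$ and $M^*(\tau;\xi)=\max_\omega|I^*|$. For $d=2$ the two directions $\omega=\pm e_1$ give conjugate values, and $I(\tau;\xi,e_1)$ is the indicator function of \cite{HIIS}. Reflecting a special solution in a flat inaccessible boundary, as in $I^*$, is a device of Isakov \cite{Isakov}.

Our only hypothesis on the current is that the cracks are visible:
\begin{equation}\label{V}
u|_{\partial\Omega}\ne u_0|_{\partial\Omega}.\tag{V}
\end{equation}
It is necessary, since otherwise the data are those of a body without cracks and $I\equiv0$. By Lemma \ref{supports}, it does not depend on $\Sigma$ and follows from either of the conditions A1 and A2 in \cite{HIIS}.

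We say that a function $f\ge0$ has the \emph{regular rate} $\Phi$ if there is a set $E\subset\,]0,\infty[$ with $|E\cap[0,T]|=o(T)$ such that
\[
\limsup_{\tau\to\infty}\frac{\log f(\tau)}{\tau}=\lim_{\tau\to\infty,\ \tau\notin E}\frac{\log f(\tau)}{\tau}=\Phi .
\]
This is modelled on the completely regular growth of entire functions \cite{Levin}.

\begin{theorem}\label{main}
Let $d\ge2$ and assume \eqref{V}.
\begin{itemize}
\item[(i)] If $\xi'$ is not an interior point of $\overline\Sigma$, in particular if $\xi'\in\overline W$, then $M(\cdot\,;\xi)$ has the regular rate $1/(2s_\Sigma(\xi))$.
\item[(ii)] If $\xi'$ is not an interior point of $\overline W$, then $M^*(\cdot\,;\xi)$ has the regular rate $1/(2s_W(\xi))$. So has $M(\cdot\,;\xi)$ if in addition
\begin{equation}\label{cap}
\overline{B_W(\xi)}\cap\{x_d\le c\}\subset D\times\,]c-\delta_0,c],\qquad \delta_0=\min(c,b-c).
\end{equation}
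\item[(iii)] For every $\xi'\in\overline D$, with $\rho(\xi')=\max\{\dist(\xi',\Sigma),\dist(\xi',W)\}$,
\begin{equation}\label{profile}
\min\Big\{\limsup_{\tau\to\infty}\frac{\log M(\tau;\xi)}{\tau},\ \limsup_{\tau\to\infty}\frac{\log M^*(\tau;\xi)}{\tau}\Big\}=\frac{h}{h^2+\rho(\xi')^2}.
\end{equation}
\end{itemize}
\end{theorem}

More can be said for smooth fronts. Let $K$ be $\Sigma$ or $W$. We call a contact point $p\in\overline{B_K(\xi)}\cap\overline K$ \emph{nondegenerate} if $p\in D$, the sets $\Sigma$ and $W$ are near $p$ the two sides of a $C^\infty$ hypersurface of $\R^{d-1}$ through $p$, and the restriction of $|x'-\xi'|^2$ to this hypersurface has a positive definite Hessian at $p$. For $d=2$ this just says that $p$ is an ordinary crack tip.

\begin{theorem}\label{alg}
Assume \eqref{V}. If $\overline{B_\Sigma(\xi)}\cap\overline\Sigma$ is a single nondegenerate point, there is an integer $N\ge0$ such that
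\[
\lim_{\tau\to\infty}\tau^{(d-1+N)/2}e^{-\tau/(2s_\Sigma(\xi))}M(\tau;\xi)
\]
exists and is finite and positive. The same holds with $(W,M^*)$ in place of $(\Sigma,M)$, and under \eqref{cap} also with $(W,M)$.
\end{theorem}

For $d=2$ the first assertion contains \cite[Theorem 2.1]{HIIS}. For a circular weld in three dimensions it applies above every point of the weld except the center.

The last theorem shows that neither the exceptional set $E$ nor the depth $\delta_0$ in \eqref{cap} can be dispensed with, even in the setting of \cite{HIIS}.

\begin{theorem}\label{sharp}
Let $d=2$ and $D=\,]0,a[$, let $\overline\Sigma$ be a finite union of intervals with $0,a\in\overline\Sigma$, and assume \eqref{V}.
\begin{itemize}
\item[(i)] Let $\Sigma$ and $g$ be invariant under $x_1\mapsto a-x_1$, and let $\xi'=a/2$. Suppose that $\xi'\in W$, or that $\xi'\in\Sigma$ and \eqref{cap} holds. Then $I(\cdot\,;\xi,e_1)$ has arbitrarily large positive zeros.
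\item[(ii)] Let $c>b-c$, and let $[\xi'-\sqrt{h\delta_0},\xi'+\sqrt{h\delta_0}]$ lie in the interior of $\Sigma$. If $g$ is not real analytic near $(\xi',b)$, then
\[
\limsup_{\tau\to\infty}\frac{\log M(\tau;\xi)}{\tau}\ge\frac1{h+\delta_0}>\frac1{2s_W(\xi)}.
\]
\end{itemize}
\end{theorem}

In \cite[Section 2.2]{HIIS} it is left open whether the positive zeros of the indicator function form a bounded set when $\xi$ lies above the interior of a crack. Since \eqref{cap} holds above a short central crack, the answer is negative in general. By Theorem \ref{alg} it is positive when \eqref{cap} holds and the nearest tip is unique.

\subsection{The probing procedure}
Formula \eqref{profile} does not require us to know whether $\xi$ is above a crack or a weld. It leads to the following procedure.
\begin{itemize}
\item[(1)] For $\xi'\in\overline D$, compute $M$ and $M^*$ from the measured pair.
\item[(2)] Let $\Phi(\xi')$ be the smaller of their two growth rates.
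\item[(3)] Put $\rho(\xi')=(h/\Phi(\xi')-h^2)^{1/2}$.
\end{itemize}
The front $\overline\Sigma\cap\overline W$ is exactly the set where $\Phi$ takes its maximal value $1/h$. If $D$ is convex, $\rho$ is the distance to the front.

\begin{remark}
In the setting of \cite{HIIS}, condition \eqref{cap} holds for all $\xi'$ close to a tip $p$. The rate of the original indicator function is therefore $h/(h^2+|\xi'-p|^2)$ on both sides of $p$. Hence every tip is a strict local maximum of the limiting profile, in agreement with the computations reported there.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminary facts}
Let $\varphi\in L^2(\R^{d-1})$ be the jump of $u$, extended by zero. The flux $\psi=\partial_du|_D$ is defined by
\begin{equation}\label{flux}
\langle\psi,\chi|_D\rangle=\int_{\partial^+\Omega}g\chi\dd s-\int_{\Omega^+}\nabla u\cdot\nabla\chi\dd x,\qquad\chi\in H^1(\Omega^+).
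\end{equation}
By \eqref{weak}, the right side is zero if the trace of $\chi$ vanishes on $W$. Thus $\psi$ is a bounded functional on $H^{1/2}(D)$ that annihilates all jumps. We also regard it as a distribution on $\R^{d-1}$ supported in $\overline W$. On $D$ we have $V_\tau=2v_\tau$ and $\partial_dV_\tau=0$, so Green's formula gives
\begin{equation}\label{rep}
I=-\int\varphi\,\partial_dv_\tau\dd x',\qquad I^*=2\langle\psi,v_\tau\rangle .
\end{equation}
For $d=2$ the first identity is \cite[Proposition 1]{IIS}.

As in \cite{AD,HIIS}, we use the odd part $w(x)=u(x)-u(x^*)$ in the slab $Q=D\times\,]c,c+\delta_0[$. It is harmonic, has trace $\varphi$ on $D$, and satisfies $\partial_dw=2\psi$ there, that is,
\begin{equation}\label{odd}
\int_Q\nabla w\cdot\nabla\chi\dd x=-2\langle\psi,\chi\rangle,\qquad \chi\in C_0^\infty(D\times[c,c+\delta_0[).
\end{equation}

\begin{lemma}\label{supports}
Condition \eqref{V} fails if and only if $\partial_du_0=0$ on $D$. It holds if $\int_{\partial^+\Omega}g\dd s\ne0$, and also if $g\neq 0$ vanishes outside $\partial^+\Omega$. Under \eqref{V},
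\[
\supp\varphi=\overline\Sigma,\qquad\supp\psi=\overline W,
\]
and neither $\varphi$ nor $\psi$ is real analytic in an open ball of $\R^{d-1}$ that meets both $\Sigma$ and $W$.
\end{lemma}

\begin{proof}
We begin with two observations.

(a) If $\varphi$ and $\psi$ vanish on a common ball in $D$, then $w=0$ by uniqueness for the Cauchy problem. Hence $\varphi=0$, and $\psi=0$ because $C_0^\infty(D)$ is dense in $H^{1/2}(D)$.

(b) If $\psi$ is real analytic in a ball $B$ that meets $\Sigma$, then $\psi=0$ in $B$. Indeed, by the normalization of $\Sigma$, some jump $f$ is nonzero on a subset of $B\cap D$ of positive measure. For $\chi\in C_0^\infty(B\cap D)$ the product $\chi f$ is again a jump, so $\int\psi\chi f\dd x'=0$. Thus $\psi$ vanishes on a set of positive measure, and therefore in $B$.

If $\varphi$ vanishes near a point of $\Sigma$, odd reflection of $w$ shows that $\psi$ is analytic there, and (b) and (a) give $\varphi=\psi=0$. If $\psi$ vanishes near a point of $W$, then (a) gives the same conclusion. The weak formulations yield $\int_{\Omega\setminus\Sigma}|\nabla(u-u_0)|^2=\int_{\partial\Omega}g(u-u_0)$. So \eqref{V} fails exactly when $u=u_0$, that is, when $\varphi=0$. This identifies the supports under \eqref{V}. The statement on analyticity follows, from $\varphi|_W=0$ for $\varphi$ and from (b) for $\psi$.

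If $\partial_du_0=0$ on $D$, then $u_0$ solves \eqref{weak} and \eqref{V} fails. Conversely, if \eqref{V} fails, we have seen that $\partial_du_0|_D=\psi=0$. Then $\chi=1$ in \eqref{flux} gives $\int_{\partial^+\Omega}g\dd s=0$. If moreover $g$ vanishes outside $\partial^+\Omega$, then $u_0$ is constant in $\Omega^-$, hence in $\Omega$, and $g=0$.
\end{proof}

Next we move the problem to the unit sphere. Put
\[
Y=-2h\frac{x-\xi}{|x-\xi|^2}-e_d,\qquad t=\frac{\tau}{2h},\qquad\zeta=e_d+i\omega .
\]
The map $x\mapsto Y$ sends the plane $x_d=c$ onto $\Sp^{d-1}\setminus\{-e_d\}$ and $\xi'$ to $e_d$. On that plane $(1+Y_d)/(2h)=h/(h^2+|x'-\xi'|^2)$ and $\partial_dY=2h|x-\xi|^{-2}Y$. Therefore
\begin{equation}\label{vY}
v_\tau=|x-\xi|^{2-d}e^te^{t\zeta\cdot Y},\qquad
\partial_dv_\tau=2h|x-\xi|^{-d}e^t\Big(t\zeta\cdot Y+\frac{d-2}2\Big)e^{t\zeta\cdot Y}.
\end{equation}
By \eqref{rep}, each indicator function has the form $e^tF(t\zeta)$, where
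\begin{equation}\label{F}
F(z)=\langle m,(a_1z\cdot Y+a_0)e^{z\cdot Y}\rangle,\qquad z\in\C^d.
\end{equation}
Here $(a_1,a_0)=(1,\frac{d-2}2)$ for $I$ and $(a_1,a_0)=(0,1)$ for $I^*$. The distribution $m$ on $\Sp^{d-1}$ is the image of $\varphi$, respectively $\psi$, multiplied by a nowhere vanishing analytic function. The Paley--Wiener estimate reads
\begin{equation}\label{PW}
|F(z)|\le C(1+|z|)^{C}\exp\Big(\max_{Y\in\supp m}\re z\cdot Y\Big).
\end{equation}

Finally we recall the two-constants theorem \cite[Section 4.3]{Ransford} in the following form.

\begin{lemma}\label{two}
Let $O\subset\C$ be a domain containing a compact real interval $J$ and a compact set $O'$, and let $\vartheta>0$. There is $\gamma>0$ with the following property. If $f$ is holomorphic with $|f|\le1$ in $O$, and $|f|\le\eta\le1$ on a subset of $J$ of measure at least $\vartheta$, then $|f|\le\eta^\gamma$ on $O'$.
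\end{lemma}

The exponent does not depend on the subset. Indeed, in half-discs covering $J$ its harmonic measure is bounded below in terms of its length, and a chain of three-circle inequalities then reaches $O'$.

\subsection{Proof of Theorem \ref{main}}
The central point is that \eqref{PW} is sharp for most $t$.

\begin{proposition}\label{growth}
Let $m\ne0$ be a distribution on $\Sp^{d-1}$ such that $-e_d\notin\supp m$ and $e_d$ is not an interior point of $\supp m$. For both choices of $(a_1,a_0)$, the function $t\mapsto\max_\omega|F(t\zeta)|$ has the regular rate $H=\max_{\supp m}Y_d$.
\end{proposition}

The proof is given in the next subsection. Together with Lemma \ref{supports}, the proposition yields (i) and the first assertion of (ii), because $(1+H)/(2h)$ equals $1/(2s_\Sigma)$ for $I$ and $1/(2s_W)$ for $I^*$.

Assume now \eqref{cap}. Choose $\chi\in C_0^\infty(D\times\,]c-\delta_0,c+\delta_0[)$, even about $x_d=c$ and equal to one near $\overline{B_W(\xi)}\cap\{x_d\le c\}$. Let $\tilde v(x)=v_\tau(x^*)$. We insert $\chi\tilde v$ in \eqref{odd}, integrate by parts and use \eqref{rep}. The result is
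\[
I^*-I=\int_Qw\,\Delta(\chi\tilde v)\dd x+2\langle\psi,(1-\chi)v_\tau\rangle+\int(1-\chi)\varphi\,\partial_dv_\tau\dd x'.
\]
The right side involves $v_\tau$ only on a compact set disjoint from $\overline{B_W(\xi)}$. Hence, for some $\eps>0$ and uniformly in $\omega$,
\begin{equation}\label{transfer}
I^*-I=O\big(e^{\tau/(2s_W)-\eps\tau}\big).
\end{equation}
This completes (ii).

For (iii), one of the two upper limits equals the right side of \eqref{profile}: use (i) if $\xi'\in\overline W$, and (ii) otherwise. It remains to show that neither is smaller. We adapt the argument of P\'olya's theorem on the indicator diagram \cite{Levin}. Suppose one of them is at most $h/(h^2+\rho_1^2)=(1+H_1)/(2h)$ with $\rho_1>\rho(\xi')$. Let $G$ be the fundamental solution of $-\Delta$ and, with the corresponding $m$, put
\[
U(X)=\langle m,(a_1Y\cdot\nabla_Y+a_0)G(X-Y)\rangle,\qquad|X|>1.
\]
The Fourier representation of the half-space Poisson kernel $-2\partial_dG$ gives, for $X_d>1$,
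\[
\partial_dU(X)=-\frac{1}{2(2\pi)^{d-1}}\int_{\R^{d-1}}e^{-ik\cdot X'-|k|X_d}F(ik,|k|)\dd k .
\]
By assumption this integral is real analytic in $X_d>H_1$. Integrating in $X_d$, we extend $U$ analytically from the connected set $\{|X|>1,\ X_d>H_1\}$ to that whole half-space.

For $|Y|=1$, both $(Y\cdot\nabla_Y+\frac{d-2}2)G(X-Y)$ and $-(X\cdot\nabla_X+\frac{d-2}2)G(X-Y)$ equal
\[
\frac{|X|^2-1}{2|\Sp^{d-1}|\,|X-Y|^d},
\]
up to an additive constant if $d=2$. This is half the exterior Poisson kernel of the ball. Thus, up to a constant, $m/2$ is the boundary value of $U$ in the case of $I$, and of $-(X\cdot\nabla+\frac{d-2}2)U$ in the case of $I^*$. So $m$ is analytic on the cap $Y_d>H_1$, and $\varphi$ or $\psi$ is analytic in the ball $|x'-\xi'|<\rho_1$. This ball meets both $\Sigma$ and $W$, contrary to Lemma \ref{supports}. \qed

\subsection{Proof of Proposition \ref{growth}}
We reduce the proposition to the following key lemma, which is proved in Subsection \ref{sec:key}.

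\begin{lemma}\label{key}
Let $\mu\ne0$ be continuous with compact support in $]0,2\pi[$, and put
\[
f(t)=\int_0^{2\pi}\mu(\theta)\exp(te^{i\theta})\dd\theta,\qquad H_\mu=\max_{\supp\mu}\cos\theta .
\]
There are no $\eps,\kappa>0$ and $T_j\to\infty$ such that $|f(t)|\le e^{(H_\mu-\eps)T_j}$ on all the complex discs $|t-T_j|\le\kappa T_j$.
\end{lemma}

The upper bound in the proposition is \eqref{PW}. By a diagonal argument it suffices to show that, for each $\eps>0$, the set
\[
E_\eps=\{t>0:\ \max_\omega|F(t\zeta)|\le e^{(H-\eps)t}\}
\]
has density zero. Suppose that its upper density is $\vartheta>0$.

\subsubsection{Step 1: smallness on a complex neighborhood}
Let $0<\delta<1/8$. Tiling a half-line by intervals $[(1-\delta)T,(1+\delta)T]$, we find $T=T_j\to\infty$ for which $E_\eps$ occupies measure at least $\vartheta\delta T$ in the interval. For large $j$ and all $\omega$, the function
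\[
s\mapsto e^{-(H+7\delta)T}F\big(T(1+\delta s)\zeta\big)
\]
is bounded by one in $|s|<4$, by \eqref{PW}. It is bounded by $e^{-\eps T/2}$ on a subset of $[-1,1]$ of measure at least $\vartheta$. Lemma \ref{two} bounds it by $e^{-\gamma\eps T/2}$ on $[-1,1]$, with $\gamma$ independent of $\delta$. We fix $\delta$ so small that $\eps_1=\gamma\eps/2-7\delta>0$.

The map $z(k)=(ik,\sqrt{k\cdot k})$ is holomorphic near $\Sp^{d-2}$ in $\C^{d-1}$. It parametrizes the cone $z\cdot z=0$ near $e_d+i\Sp^{d-2}$. We have just shown that $|F(Tz(k))|\le e^{(H-\eps_1)T}$ for real $k$ with $||k|-1|\le\delta$.

Now let $k=k_0+ik_1$, with $k_0,k_1$ real, be within a small distance $\delta'\le\delta/2$ of $\Sp^{d-2}$. The function $s\mapsto F(Tz(k_0+sk_1))$ is bounded by $e^{(H+C\delta')T}$ in $|s|<2$ and by $e^{(H-\eps_1)T}$ on $[-1,1]$. We apply Lemma \ref{two} at $s=i$ and then fix $\delta'$ small. This gives $\eps_2,\kappa>0$ such that, for large $j$,
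\begin{equation}\label{small}
|F(T_jz)|\le e^{(H-\eps_2)T_j}\quad\text{if } z\cdot z=0\text{ and }\dist(z,e_d+i\Sp^{d-2})\le\kappa .
\end{equation}

\subsubsection{Step 2: tilting and smoothing}
By the hypothesis on $\supp m$, there are rotations $O_0$ arbitrarily close to the identity with $\pm e_d\notin O_0(\supp m)$. Fix one, and average the rotated distributions $O_*m$ against a smooth probability density on $SO(d)$ concentrated near $O_0$. The average $\tilde m$ is a smooth function, and it tends to $(O_0)_*m$ as the density concentrates. We may therefore arrange that $\tilde m$ vanishes near $\pm e_d$ and does not vanish identically on $\{Y_d>H-\eps_2/2\}$.

The transform \eqref{F} of $\tilde m$, denoted by $\tilde F$, is an average of the functions $F(O^Tz)$. If all rotations used are close enough to the identity, \eqref{small} gives
\begin{equation}\label{small2}
|\tilde F(t\zeta)|\le e^{(H-\eps_2)T_j}\qquad\text{for all $\omega$ and all complex $t$ with }|t-T_j|\le\kappa T_j/4 .
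\end{equation}

\subsubsection{Step 3: separation of variables}
Let first $d\ge3$, and write $Y=(\sqrt{1-q^2}\,\eta,q)$ with $\eta\in\Sp^{d-2}$. There is a homogeneous harmonic polynomial $P$ on $\R^{d-1}$, of some degree $l$, such that
\[
m_P(q)=(1-q^2)^{-l/2}\int_{\Sp^{d-2}}\tilde m(Y)P(\eta)\dd\eta\ \in C_0^\infty(]-1,1[)
\]
is nonzero at some $q>H-\eps_2/2$. Put $\beta=l+(d-4)/2\ge-1/2$. The Bochner--Hecke formula and Poisson's integral for the Bessel function \cite[Chapter IV]{SW} give, with $C_l\ne0$,
\[
\int_{\Sp^{d-2}}e^{it\omega\cdot y}P(\omega)\dd\omega=C_l\,t^lP(y)\int_{-1}^1e^{it|y|s}(1-s^2)^\beta\dd s .
\]
For $0<\alpha<\pi$ we also have the Mehler--Dirichlet type identity
\begin{multline*}
\sin^{2\beta+1}\!\alpha\int_{-1}^1e^{t(\cos\alpha+is\sin\alpha)}(1-s^2)^\beta\dd s\\
=\int_\alpha^{2\pi-\alpha}\exp(te^{i\theta})(2\cos\alpha-2\cos\theta)^\beta e^{i(\beta+1)(\theta-\pi)}\dd\theta .
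\end{multline*}
Indeed, both sides are $-i\int e^{tz}(1-2z\cos\alpha+z^2)^\beta\dd z$ from $e^{-i\alpha}$ to $e^{i\alpha}$, taken along the chord and along the circular arc through $-1$, respectively. Since ${\rm d}Y=(1-q^2)^{(d-3)/2}\dd q\dd\eta$, the two identities yield
\[
\int_{\Sp^{d-2}}\langle\tilde m,e^{t\zeta\cdot Y}\rangle P(\omega)\dd\omega=C_l\,t^l\int_0^{2\pi}\mu_0(\theta)\exp(te^{i\theta})\dd\theta,
\]
where
\[
\mu_0(\theta)=e^{i(\beta+1)(\theta-\pi)}\int_{\cos\theta}^1m_P(q)(2q-2\cos\theta)^\beta\dd q .
\]
The function $\mu_0$ is smooth and vanishes near $0$ and $2\pi$. Uniqueness for Abel's integral equation shows that $H_{\mu_0}=\max\supp m_P>H-\eps_2/2$.

For $d=2$ we get the same conclusions directly. We take $\omega=e_1$ instead of integrating, and put $l=0$ and $\mu_0(\theta)=\tilde m(\sin\theta,\cos\theta)$.

Finally, $\tilde F(t\zeta)=(a_1t\partial_t+a_0)\langle\tilde m,e^{t\zeta\cdot Y}\rangle$, and $t\partial_t$ acts on $\exp(te^{i\theta})$ as $-i\partial_\theta$. Passing to $\tilde F$ therefore replaces $\mu_0$ by
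\[
\mu=ia_1\mu_0'+(a_1l+a_0)\mu_0 .
\]
As $\mu_0$ vanishes near both endpoints, uniqueness for ordinary differential equations gives $H_\mu=H_{\mu_0}$. By \eqref{small2}, the transform $f$ of $\mu$ is $O(e^{(H_\mu-\eps_2/2)T_j})$ on the discs $|t-T_j|\le\kappa T_j/4$. This contradicts Lemma \ref{key}. \qed

\subsection{Proof of Lemma \ref{key}}\label{sec:key}
The analogue for a straight segment is classical \cite{Levin}, whereas Laplace transforms along general arcs can grow irregularly \cite{Wiegerinck}. We deform our arc into a segment and carry the smallness along. Propagating exponential smallness by the maximum principle is the idea behind Kashiwara's watermelon theorem, see \cite{DKSU}. Suppose that $\eps,\kappa,T_j$ exist, and normalize $\|\mu\|_{L^1}\le1$.

\subsubsection{Step 1: one dominant endpoint}
Let $[\theta_0,\theta_1]$ be the convex hull of $\supp\mu$. Replacing $f(t)$ by $\overline{f(\bar t)}$ if necessary, we have $H_\mu=\cos\theta_0$, $0<\theta_0<\pi$ and $\theta_1\le2\pi-\theta_0$. A small translation of $\mu$ to the left only rotates $t$ slightly. After decreasing $\eps$ and $\kappa$ we may thus assume $\theta_1<2\pi-\theta_0$. Then $\Psi(\theta)=e^{i\theta}-e^{i\theta_0}$ satisfies, for some $c_0\in\,]0,1]$,
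\begin{equation}\label{Psi}
|\Psi(\theta)|\le\theta-\theta_0,\qquad\re\Psi(\theta)\le-c_0(\theta-\theta_0),\qquad\theta\in[\theta_0,\theta_1].
\end{equation}
Decreasing $\eps$ and $\kappa$ again, we have $|f(t)|\le e^{(H_\mu-\eps)T}$ on $|t-T|\le\kappa T$ for every $T\in\mathcal T=\bigcup_j[T_j,(1+\kappa)T_j]$. Define the entire functions
\[
G_T(\sigma)=\int\mu(\theta)\,e^{T\Psi(\theta)+T\sigma\Lambda(\theta)}\dd\theta,\qquad\Lambda(\theta)=-(\theta-\theta_0)-\Psi(\theta).
\]

\subsubsection{Step 2: smallness near $\sigma=0$}
Cauchy's estimates give $|f^{(k)}(T)|\le e^{(H_\mu-\eps)T}$ for $T\in\mathcal T$ and $k\le\kappa T$. So for a polynomial $P(z)=\sum p_kz^k$ of degree at most $\kappa T$,
\begin{equation}\label{poly}
\Big|\int\mu(\theta)e^{T\Psi(\theta)}P(e^{i\theta})\dd\theta\Big|\le e^{-\eps T}\sum|p_k| .
\end{equation}
As a function of $z=e^{i\theta}$, $\Lambda$ is holomorphic and bounded by some $C_1$ in a neighborhood $U$ of the arc $\mathcal A=\{e^{i\theta}:\theta_0\le\theta\le\theta_1\}$. The complement of $\mathcal A$ is connected. By the Bernstein--Walsh theorem and Bernstein's lemma \cite[Sections 6.3 and 5.5]{Ransford}, there are $C_2>1$ and $0<\varrho<1$ with the following property. For each bounded holomorphic $q$ on $U$ and each $n$, some $P$ of degree at most $n$ satisfies
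\[
\sup_{\mathcal A}|q-P|\le C_2\varrho^n\sup_U|q|,\qquad\sum|p_k|\le C_2^{n+1}\sup_U|q| .
\]
Take $q=e^{T\sigma\Lambda}$ and $n=\lfloor\delta T\rfloor$, where $0<\delta\le\kappa$ and $\delta\log C_2\le\eps/2$. By \eqref{Psi} and \eqref{poly},
\[
|G_T(\sigma)|\le Ce^{C_1|\sigma|T}\big(\varrho^{\delta T}+e^{-\eps T/2}\big).
\]
Hence there are $\sigma_0,\eps_1>0$ with $|G_T(\sigma)|\le e^{-\eps_1T}$ for $|\sigma|\le\sigma_0$ and large $T\in\mathcal T$.

\subsubsection{Step 3: passage to $\sigma=1$}
For $0\le\sigma\le1$, \eqref{Psi} gives $\re(\Psi+\sigma\Lambda)\le-c_0(\theta-\theta_0)$. Moreover $|\Lambda|\le2(\theta-\theta_0)$. Thus $|G_T|\le1$ in the complex $c_0/2$-neighborhood of $[0,1]$, and Lemma \ref{two} gives $|G_T(1)|\le e^{-\eps_2T}$ for large $T\in\mathcal T$. Now $G_T(1)=L(T)$, where
\[
L(t)=\int\mu(\theta)e^{-t(\theta-\theta_0)}\dd\theta
\]
is bounded by one for $\re t\ge0$. We apply Lemma \ref{two} to $L(T_js)$, which is small on $[1,1+\kappa]$. It gives $|L(T_js)|\le e^{-\eps_3T_j}$ on the disc $|s-1|\le e^{-1}|s+1|$. On the rest of the right half-plane, the maximum principle yields
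\[
\log|L(T_js)|\le\eps_3T_j\log\Big|\frac{s-1}{s+1}\Big| .
\]
Put $s=t/T_j$ and let $j\to\infty$. We obtain $|L(t)|\le e^{-2\eps_3\re t}$ whenever $\re t>0$. By the Paley--Wiener theorem, $\mu=0$ on $[\theta_0,\theta_0+2\eps_3]$, which contradicts the definition of $\theta_0$. \qed

\section{Algebraic decay at a smooth front}\label{sec:alg}
Let $(K,f,\gamma)$ be either $(\Sigma,\varphi,\frac12)$ or $(W,\psi,-\frac12)$, and let $p$ be a nondegenerate contact point. If $\mathbf n$ is the unit normal at $p$ pointing into $K$, then $p-\xi'=\rho\mathbf n$ with $\rho\ge0$. We use the coordinates
\[
x'=p+(r+\phi(y))\mathbf n+y,\qquad y\in\mathbf n^\perp\simeq\R^{d-2},
\]
where $\phi(y)=O(|y|^2)$ is chosen so that $\overline K=\{r\ge0\}$ near $p$.

\subsection{The jump and the flux near the front}

\begin{proposition}\label{edge}
Near $p$ we have $f=r_+^\gamma A(r,y)$, where $A$ is smooth and its Taylor series at the origin is not zero.
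\end{proposition}

\begin{proof}
For $d=2$, \cite[Proposition 2]{IIS} expands $w$ in a convergent series $\sum_{k\ge1}A_k|x-p|^{k-1/2}\cos((k-\frac12)\theta)$, with the angle $\theta$ measured from the crack. The claim follows since $w\ne0$. Let $d\ge3$.

\emph{Smoothness.} Let $P_\gamma$ be a Fourier multiplier on $\R^{d-1}$ with a smooth positive symbol equal to $|k|^{2\gamma}$ for $|k|\ge1$. It is elliptic with factorization index $\gamma$. Both $P_\gamma$ and its commutators with cutoff functions satisfy the $\gamma$-transmission condition. We use the following results of Grubb \cite[Theorem 2 and Section 4]{Grubb}. For a bounded smooth domain $G$ there are spaces $H^{\gamma(s)}$, $s\ge\gamma$, where $H^{\gamma(\gamma)}$ consists of the elements of $H^\gamma(\R^{d-1})$ supported in $\overline G$, with these properties.
\begin{itemize}
\item A classical operator of order $n$ with the $\gamma$-transmission property maps $H^{\gamma(s)}$ into $H^{s-n}(G)$.
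\item Let $f_0\in H^{\gamma(\gamma)}$. If $P_\gamma f_0|_G\in H^{s-2\gamma}(G)$, then $f_0\in H^{\gamma(s)}$. If $P_\gamma f_0|_G\in C^\infty(\overline G)$, then near $\partial G$ the distribution $f_0$ is $\dist(\cdot,\partial G)^\gamma$ times an element of $C^\infty(\overline G)$, extended by zero.
\end{itemize}

Comparing $w$ with the Poisson extension of a cutoff of $\varphi$ shows that $2\psi+P_{1/2}\varphi$ is smooth in $D$. Hence so is $2P_{-1/2}\psi+\varphi$. Choose $G$ to coincide with $\{r>0\}$ in a small ball $B$ about $p$. Since $\psi=0$ inside $\Sigma$ and $\varphi=0$ in $W$, the function $P_\gamma f|_G$ is smooth up to the boundary in $B$.

Let $\chi_0,\chi_1\in C_0^\infty(B)$ with $\chi_0=1$ near $\supp\chi_1$. Then $P_\gamma(\chi_1f)=[P_\gamma,\chi_1]\chi_0f$ on $G$, modulo $C^\infty(\overline G)$. The commutator has order $2\gamma-1$, so $\chi_0f\in H^{\gamma(s)}$ implies $\chi_1f\in H^{\gamma(s+1)}$. Starting from $s=\gamma$, all cutoffs of $f$ in $B$ belong to all these spaces. Thus $P_\gamma(\chi_1f)|_G\in C^\infty(\overline G)$, and $f$ has the stated form.

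\emph{Finite order.} The even extension of $w$ is a nonzero $H^1$ function near $p$ that vanishes on $W$ and is harmonic off $\overline W$. We may assume that $\Sigma$ is convex near $p$. To arrange this, take a small ball in $W$ tangent to the front at $p$, and apply the Kelvin transform centered at the point of its boundary opposite to $p$. The ball becomes a half-space of the plane, and $\Sigma$ becomes locally strictly convex. The jump and the flux change only by a diffeomorphism and smooth positive factors.

In this situation De Luca and Felli \cite[Theorem 1.1]{DF} prove that, for some integer $k\ge1$, the functions $\lambda^{-k/2}w(p+\lambda x)$ converge in $H^1(B_1)$ to a limit $w_0\ne0$ as $\lambda\to0^+$. The limit is even and is harmonic in the upper half-ball. It has zero trace on one half of the flat face and zero normal derivative on the other. By uniqueness for the Cauchy problem, neither its trace nor its normal derivative vanishes on the whole face. These are the distributional limits of $\lambda^{-k/2}\varphi(p+\lambda\,\cdot)$ and $2\lambda^{1-k/2}\psi(p+\lambda\,\cdot)$. So $A$ cannot vanish to infinite order.
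\end{proof}

\subsection{Proof of Theorem \ref{alg}}
Put $L=h^2+\rho^2$, so that $1/(2s_K)=h/L$. Since $p$ is the only contact point, we may cut $A$ off to a small neighborhood of the origin, at the cost of an error $O(e^{\tau(h/L-\eps)})$. By \eqref{rep} and \eqref{vY}, what remains of the indicator function is
\[
I_p=\tau^{\gamma+1/2}\iint_{r>0}r^\gamma A(r,y)\,\beta(r,y,\omega,\tau^{-1})\,e^{\tau\Theta}\dd r\dd y,\qquad
\Theta=\frac{h-i\omega\cdot(x'-\xi')}{h^2+|x'-\xi'|^2}.
\]
Here $\beta$ is smooth. Also $\beta(0,0,\pm\mathbf n,0)\ne0$, since $|\zeta\cdot Y|=1$ at $p$ for these directions. Nondegeneracy gives $\re\Theta\le h/L-c_1|y|^2$ on the domain of integration, with $c_1>0$.

Write $\omega=\omega_1\mathbf n+\omega_\perp$. Taylor's formula reads
\begin{equation}\label{taylor}
\Theta=\Theta_0-\lambda r-\frac iL\omega_\perp\cdot y-q_\omega(y)+O(r^2+r|y|+|y|^3),
\end{equation}
where $q_\omega$ is a quadratic form with positive definite real part and
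\[
\Theta_0=\frac{h-i\rho\omega_1}{L},\qquad\lambda=\frac{2\rho h+i\omega_1(h^2-\rho^2)}{L^2}.
\]
If $|\omega_1|\le1/2$, then $\nabla_y\Theta\ne0$ on the support. Integration by parts in $y$ gives $e^{-\tau h/L}I_p=O(\tau^{-\infty})$ uniformly.

Let $|\omega_1|\ge1/2$. Then $\lambda\ne0$, so $\partial_r\Theta\ne0$ on the support. Let $N$ be the least value of $2j+|\alpha|$ among the nonzero Taylor terms $A_{j\alpha}r^jy^\alpha$ of $A$. The substitution $r=R/\tau$, $y=Z/\sqrt\tau$ gives
\[
\tau^{(d-1+N)/2}e^{-\tau\Theta_0}I_p=\iint_{R>0}R^\gamma A_\tau\,e^{\tau(\Theta-\Theta_0)}\dd R\dd Z,\qquad A_\tau=\tau^{N/2}A\beta .
\]
By the choice of $N$, and because $R\le C\tau$ on the support, for all $k\ge0$ we have
\[
|\partial_R^kA_\tau|\le C_k(1+R)^{N/2-k}(1+|Z|)^N,\qquad|\partial_R^k(\partial_r\Theta)^{-1}|\le C_k(1+R)^{-k}.
\]
We split the integral with a smooth cutoff at $R\approx1$. In the unbounded part we integrate by parts more than $N/2+2$ times, using $e^{\tau\Theta}=(\partial_r\Theta)^{-1}\partial_Re^{\tau\Theta}$. As $|e^{\tau(\Theta-\Theta_0)}|\le e^{-c_1|Z|^2}$, both integrands then have an integrable majorant independent of $\tau$ and $\omega$.

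We pass to the limit by \eqref{taylor}, leaving the unimodular factor $e^{-i\sqrt\tau\,\omega_\perp\cdot Z/L}$ in place. The limiting integrals in $R$ equal $\Gamma(\gamma+j+1)\lambda^{-\gamma-j-1}$ when $\re\lambda>0$, and by continuity also when $\re\lambda=0$. Uniformly in $\omega$ we get
\begin{equation}\label{asym}
\tau^{(d-1+N)/2}e^{-\tau\Theta_0}I_p=\mathcal G(\omega,\sqrt\tau\,\omega_\perp)+o(1),
\end{equation}
where
\[
\mathcal G(\omega,\eta)=\beta(0,0,\omega,0)\int\sum_{2j+|\alpha|=N}A_{j\alpha}\frac{\Gamma(\gamma+j+1)}{\lambda^{\gamma+j+1}}Z^\alpha e^{-q_\omega(Z)-i\eta\cdot Z/L}\dd Z .
\]
For $d=2$ there is no integral, and $\mathcal G$ is a nonzero number for each sign of $\omega$.

The polynomial in $Z$ is not zero, because $\alpha$ determines $j$. Injectivity of the Fourier transform gives $\mathcal G(\pm\mathbf n,\cdot)\not\equiv0$. Furthermore $\mathcal G$ is continuous, and it tends to zero as $|\eta|\to\infty$ uniformly in $\omega$. Hence the maximum over $\omega$ of the modulus of \eqref{asym} converges to $\max_{\pm,\eta}|\mathcal G(\pm\mathbf n,\eta)|>0$. This proves the assertions for $(\Sigma,M)$ and $(W,M^*)$. The one for $(W,M)$ follows from \eqref{transfer}. \qed

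\section{Sharpness of the results}\label{sec:ex}
We prove Theorem \ref{sharp}. Throughout this section $\omega=e_1$.

\subsection{Zeros of the indicator function}
In case (i), $\varphi$ and $\psi$ are even about $a/2$, and the reflection $x_1\mapsto a-x_1$ conjugates $v_\tau$. So $I$ and $I^*$ are real. If $a/2\in W$, the contact points are two tips $a/2\pm\rho$ with $\rho>0$. With symmetric cutoffs their contributions are conjugate, and \eqref{asym} gives
\[
\tau^{(1+N)/2}e^{-\tau h/L}I=2|\mathcal G|\cos\Big(\frac{\rho\tau}L-\arg\mathcal G\Big)+o(1),\qquad\mathcal G\ne0 .
\]
If $a/2\in\Sigma$, a formula of the same form holds for $I^*$, and then for $I$ by \eqref{transfer}. In both cases $I$ changes sign at arbitrarily large $\tau$. \qed

\subsection{Deep probing above a crack}
In case (ii), $\dist(\xi',W)^2>h\delta_0$, which is the strict inequality. Suppose that the upper limit is at most $1/(h+\delta)$ for some $\delta>\delta_0$. We take $\delta<h$ so close to $\delta_0$ that the probing disc $B$ of diameter $h+\delta$ meets the line $x_2=c$ inside $\Sigma$.

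Identify $\R^2$ with $\C$, so that $v_\tau(z)=\exp(-i\tau/(z-\xi))$. For $\re q>1/h$, \eqref{rep} gives
\[
q^2\int_0^\infty e^{-q\tau}I\dd\tau=\mathcal C(\xi-i/q),\qquad\mathcal C(z)=\int\frac{\varphi(x_1)\dd x_1}{(x_1+ic-z)^2}.
\]
The left side is holomorphic for $\re q>1/(h+\delta)$, and $q\mapsto\xi-i/q$ maps this half-plane onto $B$. Thus $\mathcal C$ continues holomorphically from above to all of $B$. By the Plemelj formula its jump across the line is $2\pi i\varphi'$. Hence $\varphi'$ extends holomorphically to the cap $B\cap\{x_2<c\}$, and by Schwarz reflection to the mirror image of the cap.

The function $\partial_1w-i\partial_2w$ is holomorphic in $Q$ and equals $\varphi'$ inside $\Sigma$, so it agrees with this extension. The mirror image of the cap contains $(\xi',c+\delta_0)=(\xi',b)$. Therefore $w$ extends harmonically across the top face near that point. Since $2c-b>0$, the function $u(x^*)$ is harmonic there as well. So $u$ extends, and $g$ is real analytic near $(\xi',b)$, a contradiction. \qed

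\section{Conclusions}\label{sec:con}
The Kelvin transformed enclosure method applies in three dimensions and to welds of any shape. With the reflected indicator function it recovers the crack front from any single measurement that distinguishes the body from one without cracks. An exceptional set of parameters cannot be avoided in general, but it has density zero, and it disappears at a single nondegenerate contact with a smooth front. All results concern exact data. Error bounds for noisy data and a three-dimensional implementation are not addressed here.

\end{document}
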